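\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Co}{\mathcal C}
\newcommand{\Ri}{\mathcal R}
\newcommand{\DD}{\mathbb D}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title{Steady bubbles in two-dimensional viscous flow\\ at arbitrary capillary number}
\author{Claude}
\date{Autonomous unpublished manuscript}
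\maketitle

\begin{abstract}
We consider steady two-dimensional Navier--Stokes flows around a gas bubble with surface tension, driven by the wall of a container. By means of conformal mappings and a complex stress function, we bound all derivatives of the free surface in terms of the data, the size of the bubble, and its distance to the wall. The bound holds at all Reynolds and capillary numbers, so that cusps do not form. In a centrally symmetric container, the state of rest therefore continues to arbitrarily strong forcing unless the bubble touches itself or the wall. For small bubbles at a hyperbolic stagnation point of a mirror-symmetric Stokes flow, we decide between these alternatives. Depending on a single sign, either a steady bubble exists at every capillary number, with exponentially growing tip curvature, or the bubble pinches at its waist at a finite capillary number.
\end{abstract}

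\section{Introduction}
We construct steady two-dimensional flows of a viscous liquid around a gas bubble, far from the state of rest. The liquid fills a container and is set in motion by its wall, much as in Taylor's four-roll mill \cite{Taylor}. The surface of the bubble is free and carries surface tension. Two old questions about such flows are whether they exist beyond a perturbative regime, and whether the surface develops a cusp at a finite capillary number. Our answers have the following four features.

First, the data need not be small. In a fixed domain with connected boundary, steady Navier--Stokes flows exist for all data by the theorem of Leray \cite{Leray}. With a free boundary, the classical theory \cite{Bemelmans,Pukhnachev,Solonnikov} is perturbative, and so is the construction of viscous travelling waves by Leoni and Tice \cite{LeoniTice}. Banihashemi and Nguyen \cite{BanNguyen} recently obtained large surface profiles, but for slow flows close to a hydrostatic equilibrium. Global continuation has been carried out for Darcy flow \cite{Nguyen,NguyenStevenson}. We obtain a continuum of Navier--Stokes flows which can only end by contact of the bubble with itself or with the wall.

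Second, cusps are excluded. In the experiments of Joseph, Nelson, Renardy, and Renardy \cite{JNRR}, a strongly driven surface appears to form a true cusp beyond a critical capillary number. On the other hand, Richardson \cite{Richardson} had noted that a cusp with surface tension exerts a point force on the liquid. Jeong and Moffatt \cite{JeongMoffatt} found an exact solution which is smooth at every capillary number, but has exponentially large curvature. Antanovskii \cite{Antanovskii} found a similar family of bubbles; see also \cite{Crowdy}. These solutions concern Stokes flow in unbounded domains, driven by point singularities or polynomial far fields. For general flows, the same behaviour is predicted by matched asymptotics \cite{BEF,Eggers}. We prove that the curvature stays bounded for bounded data, in any smooth simply connected container and at any Reynolds number.

Third, nothing is assumed about the shape of the bubble. We describe the liquid by a conformal mapping, as is done in the global theory of overhanging water waves \cite{ConsVarva,WahlenWeber}. The viscous problem has an additional difficulty: the constants in Korn's inequality and in the pressure estimate depend on the unknown domain. We apply Korn's inequality only on interior discs. The surface is then controlled through a function whose imaginary part on the boundary is the reciprocal of the conformal factor, and hence positive. The conformal mapping is finally reflected across the surface. For Stokes flow this reflection goes back to Garabedian \cite{Garabedian} and Richardson \cite{Richardson}. With inertia it is only pseudoanalytic in the sense of Dyn'kin \cite{Dynkin}, which turns out to be enough.

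Fourth, in the situation of the four-roll mill we determine how the continuum ends. For Stokes flow and a small bubble, the outcome depends only on the sign of a second derivative of the stress in the flow without a bubble. For one sign, a steady bubble exists at \emph{every} capillary number, and its curvature obeys an exponential law of Jeong--Moffatt type. To our knowledge, this is the first such existence theorem in a configuration that is not exactly solvable. For the other sign, the continuum ends in a bubble which touches itself. Thus self-contact is a real obstruction.

Section \ref{sec:Prelim} contains the equations and the facts on conformal mappings that we need. In Section \ref{sec:Complex} we pass to a complex formulation. The a priori bound, Theorem \ref{thm:Apriori}, is the subject of Section \ref{sec:Apriori}, and it leads in Section \ref{sec:Global} to the global continuum of Theorem \ref{thm:Global}. Section \ref{sec:Small} deals with small bubbles; there we prove the sign criterion, Theorem \ref{thm:Small}, and give an example of each case.

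\section{Statement of the problem and preliminaries}\label{sec:Prelim}
We identify $\R^2$ with $\C$ and write $z=x+iy$ and $a\cdot b=\Re(\bar ab)$. The Wirtinger derivatives in $z$ are $\partial$ and $\db$, so that $\nabla F=2\db F$ for real $F$. The word \emph{smooth} means $C^\infty$ up to the boundary, and $a\asymp b$ means $cb\le a\le Cb$ with positive constants $c,C$.

The container $\D$ is a bounded, smooth, simply connected domain. A \emph{bubble} is a smooth Jordan domain $E$ with $\overline E\subset\D$. We put $\Gamma=\partial E$ and $\Omega=\D\setminus\overline E$. On $\Gamma$, let $n$ be the unit normal pointing into $\Omega$, let $t=-in$, and let $s$ be arc length in the direction of $t$. The curvature $\kappa$ is defined by $t_s=-\kappa n$. We choose units in which viscosity and surface tension equal one and the gas pressure is zero. A \emph{solution} consists of a bubble and smooth functions $u,p$ such that
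\begin{subequations}\label{eq:Problem}
\begin{align}
\rho(u\cdot\nabla)u=\dv T,\quad\dv u&=0&&\text{in }\Omega,\\
u&=\lambda b&&\text{on }\partial\D,\\
u\cdot n=0,\quad Tn&=\kappa n&&\text{on }\Gamma.
\end{align}
\end{subequations}
Here $T=-pI+2\DD u$, and $\DD u$ is the symmetric gradient. The smooth field $b$ is fixed and has zero flux through $\partial\D$. The density $\rho\ge0$ is fixed, and $\rho=0$ is Stokes flow. The parameter $\lambda\ge0$ is the capillary number, and $\rho\lambda$ is the Reynolds number. On $\Gamma$ we write $u=Ut$. For solenoidal $u$ we have
\[\db u=(\DD u)_{11}+i(\DD u)_{12},\qquad|\DD u|^2=2|\db u|^2.\]

Given a bubble, there are $h>0$ and a $2\pi$-periodic holomorphic function $f$ of $\zeta=\xi+i\eta$, $0<\eta<h$, which induces a diffeomorphism of the closed cylinder onto $\overline\Omega$ and maps $\eta=0$ to $\Gamma$. On $\Gamma$ we have $t=f'/|f'|$. We use the same letter for a function on $\Omega$ and for its composition with $f$, so that $\db_\zeta=\overline{f'}\,\db$. We abbreviate
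\[d(\zeta)=\eta|f'(\zeta)|,\qquad\ell=\log(1/\eta).\]
The classical results on conformal mappings used below can be found in \cite{Pommerenke}.

\begin{lemma}\label{lma:Conformal}
\begin{enumerate}[label=(\roman*)]
\item If $0<\eta\le\min\{h/2,\pi\}$, then $|f''/f'|\le4/\eta$ and $d/4\le\dist(f(\zeta),\partial\Omega)\le2d$.
\item Suppose that $\diam\Gamma\ge\delta$ and $\dist(\Gamma,\partial\D)\ge\delta$. Then the following holds with constants depending only on $\D$ and $\delta$. We have $h\asymp1$. For each $\eta'>0$, the functions $f$ and $1/f'$ are bounded in every $C^k$ on $\{\eta\ge\eta'\}$, by constants which also depend on $k$ and $\eta'$. There is a constant $\eta_0\le\min\{h/4,1/10\}$ such that, for $\eta\le\eta_0$, the points of $\partial\Omega$ closest to $f(\zeta)$ lie on $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) consists of Koebe's theorems on the disc of radius $\eta$ about $\zeta$ and the Schwarz lemma for $f^{-1}$.

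In (ii), $\Omega$ contains a fixed collar of the wall, so $h\ge c$. Every loop around $\Gamma$ has length at least $\delta$, so $h\le C$ by extremal length. Let $\Ri$ be a Riemann mapping of the unit disc onto $\D$ with $\Ri(0)\in\Gamma$. These mappings are uniformly smooth, with $|\Ri'|\ge c$. The function $Z=\log(\Ri^{-1}\circ f)$ extends by reflection to a univalent function on $0<\eta<2h$, and $Z(\zeta+2\pi)=Z(\zeta)-2\pi i$. Koebe's distortion theorem now gives the bounds on $f$.

Finally, $\eta$ is a positive harmonic function on $\Omega$, and $\eta\ge c$ within distance $\delta/2$ of the wall by the maximum principle. If a disc in $\Omega$ touches the wall, then Harnack's inequality gives $\eta\ge c'$ at its centre. We take $\eta_0<c'$.
\end{proof}

By a \emph{splash} we mean a limit of solutions in the following sense. The numbers $\lambda$ and $h$ converge, with $h>0$ in the limit, and $f,u,p$ converge in every $C^k$ on the closed strip. In the limit, $f'\ne0$ on the closed strip and $\Gamma$ is disjoint from the wall, but $f$ is not injective on the circle $\eta=0$. By Hurwitz's theorem, $f$ is still injective on the open cylinder. Thus two smooth arcs of the surface touch across the gas, as in the time-dependent splash singularities of \cite{CCFGG}.

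\section{On the complex formulation}\label{sec:Complex}
The plane steady Navier--Stokes equations have a complex first integral, which goes back to Legendre; see \cite{MGS,Ranger}. We need it in the following form.

\begin{lemma}\label{lma:Potential}
For every solution there are real functions $\Psi$ and $A$ on $\overline\Omega$, vanishing on $\Gamma$, such that
\begin{equation}\label{eq:Airy}
u=i\nabla\Psi,\qquad T-\rho\,u\otimes u=\begin{pmatrix}A_{yy}&-A_{xy}\\-A_{xy}&A_{xx}\end{pmatrix},\qquad\nabla A=n\text{ on }\Gamma.
\end{equation}
The functions $B=A+\frac\rho2\Psi^2+2i\Psi$ and $\phi=2\db B$ satisfy
\begin{align}
\db^2\Re B=(\rho\Psi-2i)\,\db^2\Psi,\qquad\db\phi&=-i\rho\Psi\,\db u&&\text{in }\Omega,\label{eq:B_inside}\\
B=0,\qquad|\nabla\Re B|=1,\qquad\phi&=(2U+i)t&&\text{on }\Gamma.\label{eq:B_boundary}
\end{align}
\end{lemma}
\begin{proof}
The stream function $\Psi$ exists since $u\cdot n=0$. The tensor $\Sigma=T-\rho\,u\otimes u$ is symmetric and divergence free, so $A$ exists locally, and $\Sigma n=i\partial_s\nabla A$ along $\Gamma$. Since $\Sigma n=\kappa n=in_s$ there, we can arrange that $\nabla A=n$ and $A=0$ on $\Gamma$. In particular, $A$ is single-valued.

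The trace-free part of \eqref{eq:Airy} reads $-2\db^2A=2\db u-\frac\rho2u^2$. Because $u=2i\db\Psi$, this means
\begin{equation}\label{eq:Legendre}
\db^2(A+2i\Psi)=-\rho(\db\Psi)^2.
\end{equation}
Adding $\frac\rho2\db^2\Psi^2$, we obtain $\db^2B=\rho\Psi\,\db^2\Psi$, and \eqref{eq:B_inside} follows. On $\Gamma$ we have $\phi=\nabla A+2u=n+2Ut$.
\end{proof}

For higher regularity and for the continuation argument, a first-order system is more convenient. By \eqref{eq:Legendre}, the functions $\varphi=\nabla A+2u=\phi-\rho\Psi\nabla\Psi$ and $u$ satisfy
\begin{subequations}\label{eq:System}
\begin{align}
\db\varphi=\tfrac\rho2u^2,\qquad\partial u&=\tfrac i2\Im\partial\varphi&&\text{in }\Omega,\label{eq:System_inside}\\
u&=\lambda b&&\text{on }\partial\D,\\
\varphi-2u=n,\qquad u\cdot n&=0&&\text{on }\Gamma.\label{eq:System_free}
\end{align}
\end{subequations}
Conversely, let $(\varphi,u)$ be a smooth solution of \eqref{eq:System}, and put $P=\varphi-2u$. The second equation in \eqref{eq:System_inside} says that $u$ is solenoidal and that $P$ is locally a gradient $\nabla A$. The first says that \eqref{eq:Airy} holds for some $p$. Hence \eqref{eq:Problem} and \eqref{eq:System} are equivalent.

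\begin{lemma}\label{lma:Schauder}
Let $k\ge0$ and $0<\alpha<1$. For periodic functions $\dot\varphi,\dot u$ of class $C^{1,\alpha}$ on the strip and $\dot P=\dot\varphi-2\dot u$, we have
\begin{align*}
\|(\dot\varphi,\dot u)\|_{C^{k+1,\alpha}}\le C\Big(&\|\db\dot\varphi\|_{C^{k,\alpha}}+\|\partial\dot u-\tfrac i2\Im\partial\dot\varphi\|_{C^{k,\alpha}}+\|\dot u\|_{C^{k+1,\alpha}(\eta=h)}+\|(\dot\varphi,\dot u)\|_\infty\\
&+\|\dot P_\xi\cdot n\|_{C^{k,\alpha}(\eta=0)}+\|\dot u_\xi\cdot n+U\dot P_\xi\cdot t\|_{C^{k,\alpha}(\eta=0)}\Big)
\end{align*}
whenever the right-hand side is finite. Apart from $k$ and $\alpha$, the constant depends only on bounds for $h$ and $1/h$, and for $f'$, $1/f'$, and the real function $U$ in $C^{k,\alpha}$.
\end{lemma}
\begin{proof}
The interior system is triangular with diagonal $\db,\partial$, and hence elliptic. By the Schauder theory of Agmon, Douglis, and Nirenberg \cite[Sections 9--10]{ADN}, it suffices to check the complementing condition. Consider the half-plane $y>0$, with $t=1$, $n=i$, and constant $U$. Solutions of the homogeneous system which are periodic in $x$ and decay as $y\to\infty$ have the form
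\[\dot u=\tfrac14\big(\dot\varphi-(z-\bar z)\overline{\dot\varphi'}\big)+\bar\psi\]
with $\dot\varphi,\psi$ holomorphic and decaying. On $y=0$ this gives $\dot u=\frac14\dot\varphi+\bar\psi$ and $\dot P=\frac12\dot\varphi-2\bar\psi$.

The wall condition $\dot u=0$ clearly forces $\dot\varphi=\psi=0$. The first free boundary condition gives $\Im(\frac12\dot\varphi+2\psi)=0$ on $y=0$, so that $\psi=-\frac14\dot\varphi$. Then $\dot P=\Re\dot\varphi$ and $\dot u=\frac i2\Im\dot\varphi$ on $y=0$. The second condition becomes $\Im((1+2iU)\dot\varphi)=0$, whence $\dot\varphi=0$.
\end{proof}

\begin{remark}\label{rem:Bootstrap}
Differentiation of \eqref{eq:System_free} shows that the last two terms in Lemma \ref{lma:Schauder} vanish for a solution $(\varphi,u)$. Hence bounds for $\varphi$, $u$, $f'$, and $1/f'$ in $C^{k,\alpha}$ give bounds for $\varphi$ and $u$ in $C^{k+1,\alpha}$. Since $\arg f'=\arg(-iP)$ on $\eta=0$, Schauder's estimate for harmonic functions then bounds $f'$ in $C^{k+1,\alpha}$. By induction, bounds in $C^{0,\alpha}$ imply bounds in every $C^k$, and solutions with $\varphi,u,f'\in C^{1,\alpha}$ are smooth.
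\end{remark}

\section{A priori estimates}\label{sec:Apriori}
This section is devoted to the following result, in which no symmetry is assumed.

\begin{theorem}\label{thm:Apriori}
Let $\delta>0$ and $k\in\mathbb N$. There is a constant $C=C(\D,b,\rho,\delta,k)$ such that every solution of \eqref{eq:Problem} with
\[\lambda\le1/\delta,\qquad\diam\Gamma\ge\delta,\qquad\dist(\Gamma,\partial\D)\ge\delta\]
satisfies
\[h+h^{-1}+\|1/f'\|_\infty+\|f\|_{C^k}+\|u\circ f\|_{C^k}+\|p\circ f\|_{C^k}\le C.\]
In particular, the length and the curvature of $\Gamma$ are bounded.
\end{theorem}

We fix such a solution and may assume that $\delta$ is small. Throughout the section, $c$ and $C$ are positive constants which do not depend on the solution.

\subsection{Dissipation}
\begin{lemma}\label{lma:Energy}
We have $\|\db u\|_{L^2(\Omega)}\le C$. For each fixed $\eta'>0$, the functions $u$ and $\nabla p$ are bounded in every $C^k$ on $f(\{\eta\ge\eta'\})$.
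\end{lemma}
\begin{proof}
Let $\mathcal N$ be the collar of width $\delta/2$ along the wall. Given $\eps>0$, Hopf's construction \cite[Section IX.4]{Galdi} provides a smooth solenoidal extension $a$ of $b$, supported in $\overline{\mathcal N}$, such that $\||a|\tilde u\|_{L^2}\le\eps\|\tilde u\|_{H^1(\mathcal N)}$ for all $\tilde u$ vanishing on the wall. We test \eqref{eq:Problem} with $\tilde u=u-\lambda a$. This field is tangent to $\Gamma$, so
\[2\int_\Omega|\DD\tilde u|^2=-2\lambda\int_{\mathcal N}\DD a:\DD\tilde u+\rho\lambda\int_{\mathcal N}\big((\tilde u+\lambda a)\cdot\nabla\tilde u\big)\cdot a.\]
Korn's inequality on the fixed domain $\mathcal N$ gives $\|\tilde u\|_{H^1(\mathcal N)}\le C\|\DD\tilde u\|_{L^2}$. For small $\eps$, we conclude that $\|\DD u\|_{L^2(\Omega)}+\|u\|_{H^1(\mathcal N)}\le C$.

By Lemma \ref{lma:Conformal}(ii), each point of $f(\{\eta\ge\eta'\})$ is joined to $\mathcal N$ by a chain of boundedly many overlapping discs in $\Omega$ of radius at least $c$. Korn's inequality on these discs bounds $u$ in $H^1$ near that point. The rest is standard regularity theory in the interior and at the wall \cite[Section IX.5]{Galdi}.
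\end{proof}

\subsection{Functions vanishing on the free surface}
For $\xi\in\R$ and $j\ge0$, put
\[\eta_j=2^{-j}\eta_0,\quad\zeta_j=\xi+i\eta_j,\quad d_j=d(\zeta_j),\quad Q_j=\{|\zeta-\zeta_j|<\tfrac34\eta_j\},\quad W_j=f(Q_j).\]
By Koebe's theorem, the $W_j$ are uniformly smooth domains of size $d_j$, and $W_j\cap W_{j+1}$ contains a disc of comparable size. For fixed $\xi$ they have bounded overlap, so that
\begin{equation}\label{eq:Area}
\sum_jd_j^2\le C.
\end{equation}
We use the scaled norms
\[[F]_j=d_j^{-1}\sup_{W_j}|F|+d_j^{-1}\|\nabla F\|_{L^2(W_j)}+\|\nabla^2F\|_{L^2(W_j)}.\]
The next lemma takes the place of a Korn inequality on $\Omega$.

\begin{lemma}\label{lma:Chain}
Let $F$ be real and smooth on $\overline\Omega$ with $F=0$ on $\Gamma$, and let $\E=\|\db^2F\|_{L^2(\Omega)}$.
\begin{enumerate}[label=(\roman*)]
\item For all $\xi$ and $j$, we have $[F]_j\le C(\|\nabla F\|_{H^1(W_0)}+\sqrt{j+1}\,\E)$.
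\item For some $\xi$, we have $[F]_0\le C(\max_\Gamma|\nabla F|+\E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the real polynomials $\Pi=\pi_0+\pi_1\cdot z+\pi_2|z|^2$, for which $i\nabla\Pi$ is a rigid motion. Their discriminant
\[q(\Pi)=|\nabla\Pi|^2-\Pi\Delta\Pi=|\pi_1|^2-4\pi_0\pi_2\]
is constant in $z$ and independent of the choice of coordinates. By Korn's inequality for $i\nabla F$ and the embedding $H^2\subset C^0$, there is such a polynomial $\Pi_j$ with
\[[F-\Pi_j]_j\le Ce_j,\qquad e_j=\|\db^2F\|_{L^2(W_j)}.\]
The same holds on any disc in $\Omega$. We claim that
\begin{equation}\label{eq:TwoPoints}
[\Pi_j]_j\le CN_j,\qquad N_j=\big(|q(\Pi_j)|+\E^2\big)^{1/2}.
\end{equation}

The largest disc in $\Omega$ about $f(\zeta_j)$ has radius $r_j\asymp d_j$ and touches $\Gamma$ at a point $z_1$. Let $r=c_1r_j$, with $c_1\le1/2$ fixed so small that $r\le\delta/4$ always holds. Place a disc of radius $r/2$ inside the first disc, with its centre on the circle $|z-z_1|=r$. Slide it along this circle until it touches $\partial\Omega$, say at $z_2$. This must happen, since the circle meets $\Gamma$. We have $r/2\le|z_1-z_2|\le3r/2$, so $z_2\in\Gamma$.

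Both $z_1$ and $z_2$ are thus reached from $W_j$ through boundedly many discs of size $d_j$ with overlaps of comparable size. We compare the polynomials belonging to consecutive discs and use $F(z_1)=F(z_2)=0$. This gives
\begin{equation}\label{eq:Zeros}
|\Pi_j(z_1)|+|\Pi_j(z_2)|\le Cd_j\E.
\end{equation}
Choose coordinates in which $z_{1,2}=\pm r'$, where $r'\asymp d_j$. Then \eqref{eq:Zeros} yields $|\pi_0+\pi_2r'^2|\le Cd_j\E$. Hence
\[q(\Pi_j)=|\pi_1|^2+4\pi_2^2r'^2+O(|\pi_2|d_j\E),\]
and \eqref{eq:TwoPoints} follows.

Since $[\Pi_{j+1}-\Pi_j]_j\le C(e_j+e_{j+1})$ and $q$ is quadratic, \eqref{eq:TwoPoints} implies
\[|N_{j+1}^2-N_j^2|\le C(e_j+e_{j+1})(N_j+N_{j+1}).\]
Therefore $|N_{j+1}-N_j|\le C(e_j+e_{j+1})$. Moreover, $\sum_je_j^2\le C\E^2$. Since $d_0\asymp1$, \eqref{eq:Zeros} gives $N_0\le C(\|\nabla F\|_{H^1(W_0)}+\E)$. Now (i) follows from the Cauchy--Schwarz inequality.

For (ii), we run through the chain in the opposite direction. As $F$ is smooth and vanishes on $\Gamma$, we have $q(\Pi_j)\to|\nabla F(f(\xi))|^2$ as $j\to\infty$. Thus $N_0\le\max_\Gamma|\nabla F|+\E+C\sum_je_j$. Finally, $\int_0^{2\pi}e_j^2\,d\xi\le C2^{-j}\E^2$, so that $\sum_je_j\le C\E$ for some $\xi$.
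\end{proof}

\subsection{The effect of surface tension}
By Lemma \ref{lma:Potential}, the function $v=\phi/f'$ satisfies
\begin{equation}\label{eq:v}
\db_\zeta v=-\frac{i\rho\Psi}{f'}\,\db_\zeta u\quad\text{in the strip},\qquad\Im v=\frac1{|f'|}\quad\text{on }\eta=0.
\end{equation}
The positivity of these boundary values is the key to the next lemma.

\begin{lemma}\label{lma:Positivity}
For $0<\eta\le\eta_0$ we have
\begin{equation}\label{eq:Pointwise}
d\le Ce^{-c\sqrt\ell},\qquad|B|+|\Psi|\le Cd\sqrt\ell,\qquad|\db_\zeta u|\le\frac{C\sqrt\ell}\eta,\qquad|\db_\zeta v|\le C\ell.
\end{equation}
Moreover, $|\phi|\le C$ for $\eta\ge\eta_0/4$, there is a constant $\eta_*\in(0,\eta_0]$ such that $|\phi|\ge c$ for $\eta\le\eta_*$, and
\begin{equation}\label{eq:L1}
\int_0^{2\pi}\frac{d\xi}{|f'(\xi)|}\le C.
\end{equation}
\end{lemma}
\begin{proof}
Let $L=1+\max|\Psi|$. The constants below do not depend on $L$, and our first aim is to bound it.

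\emph{Step 1: Growth of $\Psi$ and $B$.} Lemmas \ref{lma:Energy} and \ref{lma:Chain}(i) give
\begin{equation}\label{eq:PsiGrowth}
[\Psi]_j\le C\sqrt{j+1}.
\end{equation}
Hence $\Psi$ is bounded on $\{\eta\ge\eta_0/4\}$. By \eqref{eq:Airy} and Lemma \ref{lma:Energy}, so are the third derivatives of $B$. Next, $\|\db^2\Re B\|_{L^2}\le CL$ by \eqref{eq:B_inside}. Thus Lemma \ref{lma:Chain}(ii) and \eqref{eq:B_boundary} give $[\Re B]_0\le CL$ for one value of $\xi$. Together, these facts bound $B$ by $CL$ in $C^2$ on $\{\eta\ge\eta_0/4\}$. Now Lemma \ref{lma:Chain}(i) yields, for all $\xi$,
\begin{equation}\label{eq:BGrowth}
[B]_j\le CL\sqrt{j+1}.
\end{equation}
Every point with $0<\eta\le\eta_0$ lies within $\eta_j/2$ of some $\zeta_j$ with $j+1\asymp\ell$. In particular, $|\Psi|\le Cd\sqrt\ell$ there.

\emph{Step 2: A representation formula.} Let $H$ be the Poisson integral of $1/|f'|$ in the upper half-plane. Let $\vartheta(\eta)$ be a cut-off function which is $1$ for $\eta\le\eta_0/2$ and $0$ for $\eta\ge\eta_0$. We apply the Cauchy--Pompeiu formula to $\vartheta v$ at the points $\zeta$ and $\bar\zeta$ and subtract the results. For $\eta\le\eta_0/4$, this gives
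\begin{equation}\label{eq:Representation}
|\Im v(\zeta)-H(\zeta)|\le C\eta\left(L+\iint_{0<\eta'<\eta_0}\frac{|\db_\zeta v(\zeta')|}{|\zeta'-\zeta|\,|\zeta'-\bar\zeta|}\,d\xi'd\eta'\right).
\end{equation}

To bound $H$ from below, let $I_j=[\xi+\eta_j,\xi+2\eta_j]$. On the other three sides of the square over $I_j$, Lemma \ref{lma:Conformal}(i) gives
\[|\log f'(\zeta')-\log f'(\zeta_j)|\le C\big(1+\log(\eta_j/\eta')\big).\]
By Cauchy's theorem, the mean of $\log|f'|$ over $I_j$ is therefore $\log|f'(\zeta_j)|+O(1)$. Jensen's inequality yields $\int_{I_j}|f'|^{-1}\ge c\eta_j^2/d_j$. The intervals $I_j$ do not overlap, so
\begin{equation}\label{eq:H}
H\ge c\,\eta_Jm_J\quad\text{on }Q_J,\qquad m_J=\sum_{j=0}^J\frac1{d_j}.
\end{equation}
By \eqref{eq:Area} and H\"older's inequality, $m_J\ge cJ^{3/2}$.

\emph{Step 3: The bound for $L$.} We average \eqref{eq:Representation} over $Q_J$, where $J\ge3$. The averaged kernel is at most $C|\zeta'-\bar\zeta_J|^{-2}$. By \eqref{eq:v} and Step 1, $|\db_\zeta v|\le C\eta\sqrt\ell\,|\db_\zeta u|$. The $L^2$-norm of $\db_\zeta u$ over one period equals $\|\db u\|_{L^2(\Omega)}$. Thus the averaged integral is at most
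\[C\left(\int_0^{\eta_0}\frac{\eta^2\ell}{(\eta+\eta_J)^3}\,d\eta\right)^{1/2}+C\le CJ.\]
By \eqref{eq:BGrowth}, the average of $|v|$ over $Q_J$ is at most $CL\sqrt J\,\eta_J/d_J$. Using \eqref{eq:H} and $d_J\le C$, we arrive at
\[m_J\le CL\sqrt J/d_J+CJ.\]
As $m_J\ge cJ^{3/2}$, the last term can be absorbed for $J\ge J_0$, where $J_0$ is a constant. Hence
\begin{equation}\label{eq:Key}
d_Jm_J\le CL\sqrt J\qquad(J\ge J_0).
\end{equation}
In particular, $d_J\le CL/J$. By \eqref{eq:PsiGrowth},
\[\sup_{W_J}|\Psi|\le Cd_J\sqrt J\le C\min\{\sqrt J,L/\sqrt J\}\le C\sqrt L.\]
For $J<J_0$ and for $\eta\ge\eta_0$, we already know that $|\Psi|\le C$. Therefore $L\le C\sqrt L$, that is, $L\le C$.

\emph{Step 4: Conclusion.} Now \eqref{eq:Key} reads $m_J-m_{J-1}\ge c\,m_J/\sqrt J$. Consequently, $m_J\ge ce^{c\sqrt J}$ and $d_J\le Ce^{-c\sqrt J}$.

After rescaling $W_J$ to unit size, $u$ solves the Navier--Stokes equations with density $\rho d_J$, and its $H^1$-norm is at most $C\sqrt{J+1}$. The product of these two numbers is bounded. Interior regularity therefore gives $|\nabla u|\le C\sqrt\ell/d$, and \eqref{eq:Pointwise} follows.

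With $|\db_\zeta v|\le C\ell$, the right-hand side of \eqref{eq:Representation} is at most $C\eta\ell^2$. Since $m_J$ grows faster than $J^2$, \eqref{eq:H} shows that
\[\Im v\ge c\,\eta_Jm_J\ge c/|f'|\]
for $\eta$ below some constant $\eta_*$. This means that $|\phi|\ge c$ there. Finally, integrating $\db_\zeta(\vartheta v)$ over one period bounds $\int_0^{2\pi}v(\xi)\,d\xi$, whose imaginary part is the integral in \eqref{eq:L1}.
\end{proof}

\subsection{Reflection}
\begin{lemma}\label{lma:Reflection}
We have $\|f'\|_{C^{0,1/2}}\le C$ and $|f'|\ge c$ on the closed strip.
\end{lemma}
\begin{proof}
For $0\le\eta\le\eta_*$, put $S=\bar f-2B/\phi$. This function is bounded and equals $\bar f$ on $\eta=0$. Since $2\db_\zeta B=\overline{f'}\phi$, \eqref{eq:B_inside} and Lemma \ref{lma:Positivity} give
\[\db_\zeta S=\frac{2B\,\db_\zeta\phi}{\phi^2},\qquad|\db_\zeta S|\le C\eta\ell^{3/2}|f'|^2.\]
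We extend $f$ continuously to $-\eta_*\le\eta<0$ by $f(\zeta)=\overline{S(\bar\zeta)}$. Then we cut off in $\eta$ and differentiate the Cauchy--Pompeiu formula. For $k=1,2$ and $0<\eta\le\eta_*$, we obtain
\begin{equation}\label{eq:Cauchy}
|f^{(k)}(\zeta)|\le C+C\iint_{0<\eta'<\eta_*}\frac{\eta'\ell'^{3/2}|f'(\zeta')|^2}{|\zeta-\bar\zeta'|^{k+1}}\,d\xi'd\eta',
\end{equation}
where $\ell'=\log(1/\eta')$. Integration of the kernel in $\xi'$ gives $C(\eta+\eta')^{-k}$.

Let $X=\sup\eta^{1/2}|f'|$, which is finite because $f$ is smooth. Let $\eps>0$. By \eqref{eq:Pointwise}, $d\ell^{3/2}\le\eps$ for $\eta$ below a constant depending on $\eps$. So the numerator in \eqref{eq:Cauchy} is at most $\eps X\eta'^{-1/2}+C_\eps$. With $k=1$, we find $X\le C\eps X+C_\eps'$. Choosing $\eps$ small, we get $X\le C$.

The numerator is now at most $C\ell'^{3/2}$, so \eqref{eq:Cauchy} gives $|f'|\le C\ell^{5/2}$. Using this in the case $k=2$, we obtain $|f''|\le C\ell^{15/2}$. Hence $f'$ is bounded in $C^{0,1/2}$.

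For the lower bound, fix $\xi_0\in\R$ and put $\mu=|f'(\xi_0)|$. Then
\[|f'(\zeta')|^2\le C|f'(\zeta')|\le C\big(\mu+|\zeta-\xi_0|^{1/2}+|\zeta-\bar\zeta'|^{1/2}\big).\]
Inserting this in \eqref{eq:Cauchy} gives
\[|f''(\zeta)|\le C+C\big(\mu+|\zeta-\xi_0|^{1/2}\big)\ell^{5/2}.\]
We integrate along the other three sides of the square over $[\xi_0,\xi_0+r]$, where $r\le\eta_*$. This yields $|f'(\xi_0+r)|\le C(\mu+r)$. By \eqref{eq:L1}, it follows that $\log(1/\mu)\le C$. Thus $|f'|\ge c$ on $\eta=0$, and the maximum principle for $1/f'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Apriori}]
By Lemmas \ref{lma:Positivity} and \ref{lma:Reflection}, $\db_\zeta v$ is bounded in every $L^q$, $q<\infty$, and $\Im v$ is bounded in $C^{0,1/2}$ on $\eta=0$. Away from $\eta=0$, $v$ is bounded together with its derivatives. The H\"older estimates for the Cauchy transform and for conjugate functions therefore bound $v$ in $C^{0,1/2}$. The same then holds for $\phi=vf'$. Next,
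\[\Delta_\zeta B=2\partial_\zeta\big(\overline{f'}\phi\big),\qquad B=0\text{ on }\eta=0.\]
The Schauder estimate for equations in divergence form \cite[Section 8.11]{GT} bounds $B$ in $C^{1,1/2}$. Hence $u$ and $\varphi$ are bounded in $C^{0,1/2}$. Remark \ref{rem:Bootstrap} gives all higher bounds, and $p$ is recovered from \eqref{eq:Airy}.
\end{proof}

\section{Global continuation}\label{sec:Global}
From now on, $\mathcal G$ is the group generated either by $z\mapsto-z$, or by $z\mapsto-z$ and $z\mapsto\bar z$. We assume that $\D$ is invariant under $\mathcal G$ and that $b$ commutes with $\mathcal G$. We only consider solutions with the same symmetry, and we prescribe the area
\[|E|=V,\qquad0<V<\pi\dist(0,\partial\D)^2.\]
If $\lambda=0$, testing \eqref{eq:Problem} with $u$ shows that $u=0$, so $p$ and $\kappa$ are constant. The only solution is then the \emph{state of rest}, in which $E$ is the disc of radius $r=\sqrt{V/\pi}$ about $0$, $u=0$, and $\varphi=z/r$.

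Fix $0<\alpha<1$, and let $\Ri$ be the Riemann mapping onto $\D$ with $\Ri(0)=0$ and $\Ri'(0)>0$. Given a negative $\pi$-periodic function $w\in C^{2,\alpha}(\R)$, let $-h$ be its mean. Let $Z$ be holomorphic on $0<\eta<h$, with periodic real part and
\[\Re Z=w\text{ on }\eta=0,\qquad\Re Z=0\text{ on }\eta=h,\qquad Z(ih)=0.\]
Then $Z(\zeta+\pi)=Z(\zeta)-i\pi$, and we put $f=\Ri(e^Z)$. Every symmetric bubble arises from exactly one $w$. For the larger group $\mathcal G$, we take $w$ even. All functions are transferred to a fixed strip by scaling $\eta$.

Let $\mathcal U$ be the set of all $\mathbf x=(\varphi,u,w,\beta)$ such that $\varphi,u\in C^{1,\alpha}$ are symmetric, $\beta\in\R$, and $f$ is an embedding of the closed cylinder. It is open in the natural Banach space. We define
\[\F(\lambda,\mathbf x)=\Big(\db\varphi-\tfrac\rho2u^2,\ \partial u-\tfrac i2\Im\partial\varphi,\ (u-\lambda b)|_{\eta=h},\ (\varphi-2u-n)|_{\eta=0},\ u\cdot n|_{\eta=0}-\beta,\ |E|-V\Big).\]
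This map is smooth. Its first two components lie in $C^{0,\alpha}$ and the next three in $C^{1,\alpha}$, each with the induced symmetry. At a zero of $\F$, the divergence theorem forces $\beta=0$. By Remark \ref{rem:Bootstrap}, the zeros are thus exactly the symmetric solutions of area $V$.

\begin{lemma}\label{lma:Fredholm}
At every zero of $\F$, the derivative $\F_{\mathbf x}$ has finite-dimensional kernel and closed range. At the state of rest, it is an isomorphism.
\end{lemma}
\begin{proof}
Dots denote variations, and $\theta=\arg f'$ on $\eta=0$. We have $\dot n=-t\dot\theta$, so the linearised conditions on $\eta=0$ involve $\dot P+t\dot\theta$ and $\dot u\cdot n-U\dot\theta-\dot\beta$. Eliminating $\dot\theta$ and differentiating in $\xi$, we obtain the boundary operators of Lemma \ref{lma:Schauder}, up to terms of lower order. Hence $\dot\varphi$, $\dot u$, and then $\dot\theta$ are bounded in $C^{1,\alpha}$ by a multiple of
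\[\|\F_{\mathbf x}\dot{\mathbf x}\|+\|(\dot\varphi,\dot u)\|_{C^{0,\alpha}}+\|\dot w\|_{C^{1,\alpha}}+|\dot\beta|.\]
Up to lower-order terms, $\dot\theta$ is the imaginary part of the holomorphic function $\dot Z'/Z'$. So $\|\dot w\|_{C^{2,\alpha}}$ obeys the same bound. The last three terms above are compact seminorms, and the first assertion follows.

Now consider the state of rest, and let $N=\dot f\cdot n$ be the normal displacement of $\Gamma$. The map $\dot w\mapsto N$ is a bijection between the symmetric functions of class $C^{2,\alpha}$. Indeed, if $\dot Z$ is the variation at fixed $\zeta$, then $\dot Z/Z'$ is periodic and holomorphic. Its imaginary part is $N/|f'|$ on $\eta=0$ and $-\dot h$ on $\eta=h$, and its value at $ih$ is $-i\dot h$. Given $N$, these conditions determine $\dot h$ and $\dot Z$ uniquely.

We solve $\F_{\mathbf x}\dot{\mathbf x}=\mathbf y$ for smooth $\mathbf y$. The pair $(f/r,0)$ satisfies \eqref{eq:System_inside} for every $w$. We therefore substitute $\dot\varphi=\dot f/r+\hat\varphi$, which removes $\dot w$ from the interior equations. After subtracting Cauchy transforms, we may assume that these equations are homogeneous. Their solutions $(\hat\varphi,\dot u)$ correspond one-to-one to symmetric Stokes flows $(\dot u,\dot p)$, with stress $\dot Tn=i\partial_s(\hat\varphi-2\dot u)$ on $\Gamma$. Here we use that the net force on $\Gamma$ vanishes by symmetry.

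The fourth component of the equation becomes
\[\hat\varphi-2\dot u+Nn/r+N_st=\mathbf y_4.\]
Both sides are odd under $z\mapsto-z$, so this is equivalent to its derivative
\begin{equation}\label{eq:Linearised}
\dot Tn+(N_{ss}+N/r^2)n=i\partial_s\mathbf y_4.
\end{equation}
Thus $\dot u$ is prescribed on the wall, while the shear stress and $\dot u\cdot n-\dot\beta$ are prescribed on $\Gamma$. The flux balance determines $\dot\beta$. By Korn's inequality and the Lax--Milgram lemma, this slip problem has a unique solution $\dot u$. It is smooth, and $\dot p$ is unique up to a constant. The normal part of \eqref{eq:Linearised} then determines $N$, since $\partial_s^2+r^{-2}$ is invertible on centrally symmetric functions. A constant added to $\dot p$ adds a non-zero multiple of that constant to $N$. It is therefore fixed by the last equation, $\int_\Gamma N\,ds=\mathbf y_6$.

Hence there is exactly one smooth solution for smooth $\mathbf y$. Elements of the kernel are smooth by Lemma \ref{lma:Schauder}, so the kernel is trivial, and the estimate above holds without the compact terms. Mollifying a general $\mathbf y$ and passing to the limit, we obtain surjectivity.
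\end{proof}

\begin{theorem}\label{thm:Global}
Let $\Co$ be the connected component of the state of rest in the set of symmetric solutions with $\lambda\ge0$ and area $V$. Then at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\Co$ contains a solution for every $\lambda\ge0$;
\item a sequence in $\Co$ converges to a splash;
\item $\dist(\Gamma,\partial\D)\to0$ along a sequence in $\Co$ with bounded $\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that all three statements fail. As $\Co$ is connected, $\lambda$ is bounded on it. So Theorem \ref{thm:Apriori} applies on $\Co$ with a single $\delta$. Every sequence in $\Co$ thus has a subsequence converging in all $C^k$, with $f'\ne0$ in the limit. Since the limit is not a splash, it belongs to $\Co$. Hence $\Co$ is compact.

By Lemma \ref{lma:Fredholm} and the continuity of the index, $\F_{\mathbf x}$ is Fredholm of index zero near $\Co$. The zero set of $\F$ is locally compact by Theorem \ref{thm:Apriori}. Therefore its compact component $\Co$ has arbitrarily small neighbourhoods in the zero set which are both compact and open. Since Fredholm maps are locally proper, there is a relatively open set $\mathcal W\supset\Co$ in $[0,\infty)\times\mathcal U$ with the following properties: $\F$ is proper on $\overline{\mathcal W}$, the index of $\F_{\mathbf x}$ is zero there, and $\F\ne0$ on the relative boundary of $\mathcal W$.

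By the Sard--Smale theorem \cite{Smale}, $\F|_{\overline{\mathcal W}}$ has regular values $\mathbf y$ arbitrarily close to $0$. For small $\mathbf y$, the equation $\F(0,\mathbf x)=\mathbf y$ has exactly one solution in $\mathcal W$, and it is non-degenerate. This follows from properness, the uniqueness of the state of rest, and the inverse function theorem. So $\F^{-1}(\mathbf y)\cap\mathcal W$ is a compact one-dimensional manifold with exactly one boundary point. This is impossible.
\end{proof}

\section{Conditions for existence at every capillary number}\label{sec:Small}
In this section $\rho=0$, and $\mathcal G$ is the larger of the two groups, so that both coordinate axes are axes of symmetry. Let $u^0$ be the Stokes flow in $\D$ with boundary values $b$, and let $T^0$ be its stress tensor. The origin is a stagnation point of $u^0$. We put
\[G=\partial_xu_1^0(0),\qquad\Theta=\partial_x^2T^0_{22}(0).\]
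We assume that $G>0$, so that the flow stretches the $x$-axis. If $G<0$, one interchanges the axes. Constants in this section depend only on $\D$ and $b$.

\begin{theorem}\label{thm:Small}
Let $G>0$ and $\Theta\ne0$. There is $V_0>0$ such that the following holds for $0<V<V_0$.
\begin{enumerate}[label=(\alph*)]
\item If $\Theta<0$, then $\Co$ contains a solution for every $\lambda\ge0$, and neither (ii) nor (iii) of Theorem \ref{thm:Global} occurs. Moreover, there is $\lambda_V$ such that all solutions in $\Co$ with $\lambda\ge\lambda_V$ satisfy
\[cV^{1/4}\lambda\le\log\max_\Gamma|\kappa|\le CV^{1/4}\lambda.\]
\item If $\Theta>0$, then $\lambda$ is bounded on $\Co$. A sequence in $\Co$ converges to a splash, in which the bubble touches itself at the origin.
\end{enumerate}
\end{theorem}

\subsection{The shape of a small bubble}
Since $\rho=0$, the functions $\phi$ and $\chi=B-\frac12\bar z\phi$ are holomorphic, and
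\begin{equation}\label{eq:Goursat}
u=\tfrac14\big(\phi-z\overline{\phi'}\big)-\tfrac12\overline{\chi'}.
\end{equation}
By symmetry, $\phi$ is odd, $\chi$ is even, and their Laurent coefficients $\phi_k,\chi_k$ about $0$ are real. We represent $u^0$ in the same way, with Taylor coefficients $\phi^0_k,\chi^0_k$. Since $T_{22}=\partial_x^2\Re B$, we find
\begin{equation}\label{eq:GTheta}
G=-\chi_2^0,\qquad\Theta=12(\phi_3^0+2\chi_4^0).
\end{equation}

We write the conformal mapping of $|\omega|>1$ onto $\C\setminus\overline E$ as $z=\eps g(\omega)$, where $\eps>0$ and
\[g(\omega)=\omega+a_1\omega^{-1}+a_3\omega^{-3}+\dots,\qquad a_k\in\R.\]
Classically, $|a_1|\le1$, $E\subset\{|z|\le2\eps\}$, and $|g-\omega|\le C$ and $|g'-1|\le1/3$ for $|\omega|\ge2$. Let $m\ge1$ be the mean of $1/|g'|$ over the unit circle, and put
\[\gamma=\lambda\eps/m.\]
The next lemma says that $g$ is close to one of Antanovskii's mappings \cite{Antanovskii}, for which $a_k=0$ when $k\ge5$. It is essential that the errors are uniform in $\lambda$.

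\begin{lemma}\label{lma:Coefficients}
If $\eps$ is sufficiently small and $\gamma\le1/G$, then
\[a_1=2G\gamma+O(\eps),\qquad a_3=-\gamma\eps^2(2\chi_4^0+a_1\phi_3^0)+O(\eps^3),\qquad|a_k|\le(C\eps)^{k-1}\quad(k\ge3).\]
\end{lemma}
\begin{proof}
We may assume that $\lambda>0$. Fix $r_0$ with $\{|z|\le4r_0\}\subset\D$.

\emph{Step 1: The flow away from the bubble.} Let $\Psi^0=O(|z|^2)$ and $p^0$ be the stream function and the pressure of $u^0$. Let $\vartheta$ be a radial cut-off function at scale $\eps$, which is $0$ for $|z|\le3\eps$ and $1$ for $|z|\ge4\eps$. Put $a=i\nabla(\vartheta\Psi^0)$. Testing \eqref{eq:Problem} with $\tilde u=u/\lambda-a$ gives
\[2\int_\Omega|\DD\tilde u|^2=\int_\Omega\big(\Delta a-\nabla(\vartheta p^0)\big)\cdot\tilde u.\]
The bracket is $O(1/\eps)$ and is supported in the annulus $3\eps\le|z|\le4\eps$. No rigid motion except $0$ commutes with $\mathcal G$. Hence Korn's inequality bounds the $L^2$-norm of $\tilde u$ on this annulus by $C\eps\|\DD\tilde u\|_{L^2}$, and so $\|\DD\tilde u\|_{L^2}\le C\eps$.

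Korn's inequality on $r_0<|z|<4r_0$ and interior regularity now give $u/\lambda-u^0=O(\eps)$ in $C^2$ near $|z|=2r_0$. By \eqref{eq:Goursat}, $\phi''$ and $\chi''$ are linear expressions in $\partial^2u$ and $\db u$. Therefore
\begin{equation}\label{eq:Laurent}
|\phi_k-\lambda\phi_k^0|+|\chi_k-\lambda\chi_k^0|\le C\lambda\eps(2r_0)^{-k}\qquad(k\ge2).
\end{equation}

\emph{Step 2: $\phi$ has no zeros near the bubble.} On $|\omega|=1$ we have $n=\omega g'/|g'|$. So \eqref{eq:B_boundary} shows that the function $I=\phi/(\omega g')$ has real part $1/|g'|$ there. Let $K$ be holomorphic on $|\omega|>1$, including infinity, with the same real part on the unit circle and $K(\infty)=m$. Harnack's inequality gives
\[m/3\le\Re K\le|K|\le3m\qquad(|\omega|\ge2).\]
The difference $I-K$ is even, has real coefficients, and is imaginary on the unit circle. Thus
\[I-K=\sum_{k\ge1}\iota_k(\omega^{2k}-\omega^{-2k}).\]
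Only the terms $\phi_jz^j$ with $j\ge3$ contribute to the coefficient of $\omega^{2k}$ in $I$. By \eqref{eq:Laurent} and Cauchy's estimate, on $|\omega|=r_0/\eps$ and on $|\omega|=3$ respectively,
\[|\iota_k|\le C\gamma m(\eps/r_0)^{2k},\qquad\iota_1=\gamma m\eps^2\big(\phi_3^0+O(\eps)\big).\]
Since $\gamma\le1/G$, there is a constant $r_1\in(0,r_0/2]$ such that $|I-K|\le m/6$ for $2\le|\omega|\le r_1/\eps$. Hence $\Re I>0$ there. By the maximum principle, $\Re I>0$ for $1\le|\omega|\le2$ as well.

\emph{Step 3: Reflection.} The function $S=-2\chi/(\eps\phi)$ is therefore holomorphic for $1<|\omega|\le r_1/\eps$. Since $B=0$ on $\Gamma$, it equals $\bar g$ on the unit circle. Hence
\[S=\omega^{-1}+a_1\omega+a_3\omega^3+\dots.\]
On the other hand, the identity $S\omega g'I=-2\chi/\eps$ can be written as
\[S=-\frac{2\chi}{\eps\omega g'K}-S\,\frac{I-K}K.\]
The terms $\chi_kz^k$ with $k\le0$ contribute only negative powers of $\omega$. For $j\ge1$, the number $a_j$ is therefore the coefficient of $\omega^j$ in
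\begin{equation}\label{eq:Generating}
-2\gamma\sum_{k\ge2}\frac{\chi_k}\lambda\,\eps^{k-2}\frac{m\,g^k}{\omega g'K}-S\,\frac{I-K}K.
\end{equation}
On the circle $|\omega|=r_1/\eps$, the first term is $O(1/\eps)$, and $|I-K|\le|K|/2$. By Parseval's identity, the quadratic mean of $S$ on this circle satisfies $\|S\|\le C/\eps+\frac12\|S\|$. This gives $|a_k|\le C(\eps/r_1)^{k-1}$.

Finally, we evaluate \eqref{eq:Generating} on $|\omega|=3$, where
\[S=\omega^{-1}+a_1\omega+O(\eps^2),\qquad I-K=\iota_1(\omega^2-\omega^{-2})+O(m\eps^4).\]
The function $mg^k/(\omega g'K)$ is $\omega^{k-1}$ plus lower powers of $\omega$. The coefficients of $\omega$ and $\omega^3$ are thus
\[a_1=-2\gamma\chi_2/\lambda+O(\eps^2),\qquad a_3=-2\gamma\eps^2\chi_4/\lambda-a_1\iota_1/m+O(\eps^4).\]
The lemma follows from \eqref{eq:GTheta} and \eqref{eq:Laurent}.
\end{proof}

\subsection{Proof of the criterion}
\begin{proof}[Proof of Theorem \ref{thm:Small}]
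Consider first any solution with $\eps\le\eps_1$ and $\gamma\le1/G$, where $\eps_1$ is a small constant. For odd $k$, we have $\sin k\theta=P_k(\sin^2\theta)\sin\theta$ with a polynomial $P_k$. Here $P_3(\sigma)=3-4\sigma$. On $[0,1]$ we have $|P_k|\le k$, and $|P_k'|\le k^3$ by Markov's inequality. Lemma \ref{lma:Coefficients} gives $a_1\ge-1/2$ and
\begin{equation}\label{eq:Curve}
\frac d{d\theta}\Re g(e^{i\theta})=-\big(1+a_1+O(\eps^2)\big)\sin\theta,\qquad\Im g(e^{i\theta})=Y(\sin^2\theta)\sin\theta.
\end{equation}
The function $Y=1-\sum_ka_kP_k$ satisfies, in $C^1([0,1])$,
\[Y(\sigma)=1-a_1+(4\sigma-3)a_3+O(\eps^4).\]
Since $\Gamma$ is a smooth symmetric Jordan curve, $Y>0$ on $[0,1]$. We put $\tau=Y(0)=g'(1)$.

By Lemma \ref{lma:Coefficients} and \eqref{eq:GTheta}, we can fix a small $\nu>0$, and then $\eps_1$, such that one of the following two cases holds.
\begin{enumerate}[label=\arabic*)]
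\item $a_1\le1-\nu$, and then $Y\ge\nu/2$.
\item $a_1>1-\nu$, and then $a_3=-\frac{\eps^2}{24G}(\Theta+O(\nu+\eps))$. So $Y'$ has the sign of $-\Theta$, and $|Y'|\ge c\eps^2$.
\end{enumerate}
In both cases, the positivity of $Y$ implies $Y(3/4)\ge c\eps^2$, that is, $1-a_1\ge c\eps^2$. The area formula $V=\pi\eps^2(1-\sum ka_k^2)$ then yields
\begin{equation}\label{eq:Volume}
V\asymp\eps^2(1-a_1),\qquad c\eps^4\le V\le\pi\eps^2.
\end{equation}

For small $V$, \eqref{eq:Volume} improves $\eps\le\eps_1$ to $\eps\le\eps_1/2$. Likewise, $a_1\le1$ and Lemma \ref{lma:Coefficients} improve $\gamma\le1/G$ to $\gamma\le3/(4G)$. Both $\eps$ and $\gamma$ are continuous on $\Co$, because $g$ depends continuously in $C^1$ on the curve $\Gamma\in C^{2,\alpha}$. At the state of rest, $\eps=\sqrt{V/\pi}$ and $\gamma=0$. By connectedness, everything above is valid on all of $\Co$. In particular, the bubble stays near the origin, and alternative (iii) does not occur.

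We also need the size of $g'$. On the unit circle,
\[g'(\omega)=\tau+(1-\omega^{-2})\big(a_1+O(\eps^2)\big),\]
where $\Re(1-\omega^{-2})\ge0$ and $|1-\omega^{-2}|=2|\sin\theta|$. Treating $a_1\ge1/2$ and $|a_1|\le1/2$ separately, we find
\begin{equation}\label{eq:Log}
|g'(e^{i\theta})|\asymp\tau+|\sin\theta|,\qquad m\asymp\log(2+1/\tau).
\end{equation}

(a) Let $\Theta<0$. In both cases 1) and 2), we have $Y(\sigma)\ge c\eps^2\sigma\ge cV\sigma$. This bound and \eqref{eq:Curve} pass to limits, and they show that every limit of curves from $\Co$ is a Jordan curve. So there is no splash, and alternative (i) of Theorem \ref{thm:Global} holds.

The curvature is $\kappa=\Re(1+\omega g''/g')/(\eps|g'|)$. By \eqref{eq:Log}, $|\kappa|\le C/(\eps\tau^2)$, while at $\omega=1$ we have $\kappa=(1+a_1+O(\eps^2))/(\eps\tau^2)$. Thus $\max|\kappa|\asymp1/(\eps\tau^2)$. Now
\[m=\lambda\eps/\gamma\ge G\lambda\sqrt{V/\pi},\]
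so $\tau\to0$ uniformly on $\Co$ as $\lambda\to\infty$. For large $\lambda$, we therefore have $1-a_1=\tau+O(\eps^2)\le C\eps^2$. It follows that $\gamma\asymp1$, and that $\eps\asymp V^{1/4}$ by \eqref{eq:Volume}. Altogether,
\[\log\max|\kappa|\asymp\log(1/\tau)\asymp m\asymp V^{1/4}\lambda\qquad(\lambda\ge\lambda_V).\]

(b) Let $\Theta>0$. In case 2), $Y$ is now decreasing, so $\tau\ge c\eps^2$ in both cases. By \eqref{eq:Log}, $\lambda=\gamma m/\eps\le C\eps^{-1}\log(1/\eps)$. This is bounded on $\Co$ because of \eqref{eq:Volume}. Hence alternative (ii) holds. By \eqref{eq:Curve}, the function $Y\ge0$ of the limit curve has a zero. We are then in case 2), where $Y$ is strictly decreasing. So its only zero is $\sigma=1$, which corresponds to $\omega=\pm i$ and $z=0$.
\end{proof}

\subsection{Example}
Let $\D$ be the unit disc, and let the wall move tangentially with anticlockwise speed
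\[\sin2\theta+k\sin4\theta,\qquad k\in\R.\]
The flow without a bubble is given by $B^0=-(1-|z|^2)(z^2+kz^4)$, that is,
\[\phi^0=2z^3+2kz^5,\qquad\chi^0=-z^2-kz^4.\]
By \eqref{eq:GTheta}, $G=1$ and $\Theta=24(1-k)$. For $k>1$, a steady bubble of any sufficiently small area therefore exists at every capillary number. For $k<1$, and in particular for the simplest mill $k=0$, the continuum reaches a bubble pinched at its waist. The strain rate at the origin is the same for all $k$.

\begin{remark}
Theorems \ref{thm:Apriori} and \ref{thm:Global} hold for all Reynolds numbers and all admissible areas. We have decided between the alternatives of Theorem \ref{thm:Global} only for small bubbles in Stokes flow. In case (b) of Theorem \ref{thm:Small}, we do not exclude solutions outside $\Co$ at larger capillary numbers.
\end{remark}

\end{document}
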